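\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title{\Large\bf Extremal $N=(2,2)$ superconformal field theories\\[1.5mm]
beyond the elliptic genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using a ternary code of length $18$, we construct an $N=(2,2)$
superconformal field theory of central charge $18$ which is extremal in
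the sense of Gaberdiel, Gukov, Keller, Moore and Ooguri. Its elliptic
genus vanishes, so their modular obstruction does not see every extremal
theory. We also prove that no rational extremal theory of sufficiently
large central charge exists, whether or not its elliptic genus vanishes.
\end{abstract}

\section{Introduction.}

The existence of extremal conformal field theories is a basic question
in the study of modular invariance. Such a theory has nothing but
descendants of the vacuum below the black hole threshold. H\"ohn
\cite{H} introduced the notion for holomorphic vertex operator algebras,
and Witten \cite{Wi} proposed it as a description of pure
three-dimensional gravity. Gaberdiel, Gukov, Keller, Moore and Ooguri
\cite{GGKMO} defined extremal $N=(2,2)$ theories of central charge $6m$,
where the positive integer $m$ is called the level (see
\S\ref{subsec:ext}), and raised the following problem:
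\begin{quote}
Determine the levels $m$ at which an extremal $N=(2,2)$ superconformal
field theory exists.
\end{quote}

The elliptic genus of an extremal theory is a weak Jacobi form of weight
$0$ and index $m$ whose polar part is prescribed up to a scalar. In
\cite{GGKMO}, a nonzero form of this kind was found for nine levels and
for no other level in the range searched, and an analytic argument
excluded it for all sufficiently large $m$. To our knowledge, the
previously known examples at these nine levels are as follows
(see also \cite{FH}):
\begin{equation*}
\begin{array}{c|c|c}
\text{Level } m & \text{Central charge} & \text{Known example}\\ \hline\hline
1 & 6 & \text{K3 models}\\
2 & 12 & \text{\cite{CDD}}\\
3 & 18 & \text{none}\\
4 & 24 & \text{\cite{BDFK}}\\
5,\,7,\,8,\,11,\,13 & 30,\,42,\,48,\,66,\,78 & \text{none}
\end{array}
\end{equation*}
Thus $m=3$ is the first open case. There is also a gap at large $m$:
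the scalar above may be zero, and then the argument of \cite{GGKMO}
gives no information.

The examples for $m=2$ and $4$ are holomorphic. Gaiotto and
Johnson-Freyd \cite{GJF} built holomorphic $N=1$ theories from self-dual
ternary codes, and Kawabata and Yahagi \cite{KY} obtained extremal
elliptic genera from chiral code theories. We use the same passage from
codes to lattices, but with a code that is not self-dual.

In this paper, we treat both the first open case and the gap. In
Theorem~\ref{thm:main1}, we construct an extremal theory of level $3$.
Its chiral algebra is an extension of eighteen copies of the $c=1$,
$N=2$ minimal model by a group $\BZ_3^{8}$ of simple currents. Its
elliptic genus is zero, so the case missed by the obstruction really
occurs. In Theorem~\ref{thm:main2}, we show that no rational theory of
large level is extremal, with no assumption on the elliptic genus. This
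remains true when the threshold is lowered by any fixed $\beta<1/24$.

The second proof applies the Rademacher expansion to the theta
components of the characters, as is done for elliptic genera in
\cite{DMMV,MM}. The difficulty is that we know nothing about the modular
representation, whose dimension may be arbitrarily large. We multiply
the characters by a fractional power of $\eta$, and average their
Fourier coefficients against the vacuum column of the $S$-matrix. This
gives estimates that do not depend on the representation.

\begin{rem*}
The problem above is not solved completely. Our example does not realize
the nonzero extremal Jacobi form of index $3$, and we do not know whether
some other theory does. The levels $5,7,8,11,13$ remain open.
Theorem~\ref{thm:main2} assumes rationality, and we do not compute the
level from which it applies. Without rationality we prove only that the
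chiral algebra of an extremal theory has the full Cardy growth
(Proposition~\ref{prop:cardy}).
\end{rem*}

\section{Review.}

\subsection{Extremal theories.}\label{subsec:ext}

Put $e(x)=\exp(2\pi\ii x)$, $q=e(\tau)$ and $y=e(z)$. Fix an integer
$m\ge1$. The \emph{reduced weight} of a monomial $q^{h-m/4}y^{Q}$ is
\begin{equation*}
n=h-\frac m4-\frac{Q^2}{4m},
\end{equation*}
and the monomial is \emph{polar} if $n<0$. Spectral flow by $s\in\BZ$
replaces $(h,Q)$ with $(h+sQ+ms^2,\,Q+2ms)$, and preserves $n$. For
$\mu\in\BZ/2m\BZ$, let
$\theta_\mu=\sum_{\ell\equiv\mu\ (2m)}q^{\ell^2/4m}y^{\ell}$.

The vacuum character of the $N=2$ Neveu--Schwarz algebra of central
charge $6m$ is
\begin{equation}\label{eq:vac}
\chi_{\rm vac}=q^{-m/4}(1-q)\prod_{k\ge1}
\frac{(1+yq^{k+1/2})(1+y^{-1}q^{k+1/2})}{(1-q^k)^2}.
\end{equation}
Let $X$ be the sum of all its spectral flows. If $[y^\ell]$ denotes the
coefficient of $y^\ell$, then
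\begin{equation}\label{eq:X}
X=\sum_{\mu}X_\mu\theta_\mu,\qquad
X_\mu=\sum_{\ell\equiv\mu\ (2m)}q^{-\ell^2/4m}\,[y^\ell]\chi_{\rm vac}.
\end{equation}

A \emph{theory of level $m$} is a compact unitary $N=(2,2)$
superconformal field theory with $c=\ol c=6m$, a unique vacuum, and
integral $U(1)$ charges, whose NS--NS sector is invariant under left and
right spectral flow. Its NS--NS partition function
\begin{equation*}
Z=\Tr q^{L_0-m/4}y^{J_0}\,\ol q^{\,\ol L_0-m/4}\,\ol y^{\,\ol J_0}
\end{equation*}
is invariant under $\tau\mapsto-1/\tau$, up to the usual Jacobi factors.
Let $\ol A$ be the coefficient of $q^{-m/4}y^0$ in $Z$, and let $A$ be
the coefficient of $\ol q^{\,-m/4}\ol y^{\,0}$. These are the characters
of the right and left chiral algebras. The series $X\ol A$ counts the
left descendants of the states with $h=0$, together with their flows.
Hence $Z-X\ol A$ has nonnegative coefficients.

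\begin{dfn}[{\cite{GGKMO}}]\label{dfn:ext}
A theory is \emph{extremal} if no term of $Z-X\ol A$ is polar in
$(q,y)$, and no term of $Z-A\ol X$ is polar in $(\ol q,\ol y)$.
\end{dfn}

Setting $f=A-X$ and $\ol f=\ol A-\ol X$, this is equivalent to the form
used in \cite{GGKMO}: $f$ and $\ol f$ have no polar terms, and $Z$ is
$X\ol X+X\ol f+f\ol X$ plus terms that are polar on neither side.

\subsection{Rational theories.}\label{subsec:rat}

We call a theory \emph{rational} if $Z$ is a finite sum
$\sum_{i,j}N_{ij}\chi_i\ol{\chi'_j}$, where $(N_{ij})$ is a nonnegative
integral matrix with no zero row or column, and both families of
characters have the following properties. We state them for
$(\chi_i)_{i\in I}$; the index $0\in I$ labels the vacuum module.
\begin{itemize}
\item[(R1)] $\chi_i=\sum_\mu H_{i\mu}(\tau)\theta_\mu(\tau,z)$ with
$H_{i\mu}$ holomorphic on the upper half plane. There is a real number
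$h_i$, with $h_0=0$, such that every term of $\chi_i$ satisfies
$h\in h_i+Q/2+\BZ$.
\item[(R2)] The series $\chi_0-X$ and $\chi_i$ $(i\ne0)$ have
nonnegative coefficients, and all their terms have $h>0$.
\item[(R3)] $\chi_i(-1/\tau,z/\tau)=e(mz^2/\tau)\sum_jS_{ij}\chi_j(\tau,z)$
for a unitary matrix $S$.
\end{itemize}
These are the usual properties of the Neveu--Schwarz characters of a
unitary rational theory with $(-1)^F=(-1)^{J_0-\ol J_0}$. We use nothing
else about rational theories.

\begin{lem}\label{lem:chiral}
In a rational extremal theory, the series $\chi_0-X$ and $\chi_i$
$(i\ne0)$ have no polar terms.
\end{lem}

\begin{proof}
Put $\ol g_i=\sum_jN_{ij}\ol{\chi'_j}\ne0$. By (R2), we have
$\ol A=\ol g_0$. Hence
$Z-X\ol A=(\chi_0-X)\ol g_0+\sum_{i\ne0}\chi_i\ol g_i$. All coefficients
on the right are nonnegative, so a polar term could not cancel.
\end{proof}

\subsection{Rademacher expansion.}\label{subsec:rad}

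Fix $\kappa>0$ and put $\lambda=1+\kappa$. For $k\ge1$ and $u,x>0$, set
\begin{equation*}
B_k(u,x)=\frac{2\pi}{k}\Bigl(\frac ux\Bigr)^{\lambda/2}
I_\lambda\Bigl(\frac{4\pi\sqrt{ux}}{k}\Bigr),
\end{equation*}
where $I_\lambda$ is the modified Bessel function. The power series of
$I_\lambda$ shows that $B_k$ is increasing in $u$ and in $x$, and that
\begin{equation}\label{eq:B}
B_k(u,x)\le 2\pi(2\pi u)^{\lambda}\,k^{-1-\lambda}
\exp\bigl(4\pi\sqrt{ux}/k\bigr).
\end{equation}
Recall also that $I_\lambda(t)\sim e^t/\sqrt{2\pi t}$ as $t\to\infty$.

The next statement is the vector-valued form of the theorem of
Rademacher and Zuckerman \cite{RZ}. Since we need it for a real weight
and an arbitrary unitary matrix, a proof is given in the Appendix.

\begin{prop}\label{prop:rad}
Let $F=(F_j)$ be a finite vector of holomorphic functions on the upper
half plane. Assume that $F_j=\sum_{x\in\alpha_j+\BZ}f_j(x)q^x$, with
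$\alpha_j$ real and with finitely many negative exponents, and that
$F(-1/\tau)=(-\ii\tau)^{-\kappa}\,\mathcal SF(\tau)$ for a unitary
matrix $\mathcal S$. Then, for coprime integers $0\le r<k$, there are
unitary matrices $U_{r/k}$ and integers $r'$ such that
\begin{equation}\label{eq:rad}
f_j(x)=\sum_{k\ge1}\ \sum_{r}\ \sum_{l}\ \sum_{u>0}
e\Bigl(-\frac{xr+ur'}{k}\Bigr)(U_{r/k})_{jl}\,f_l(-u)\,B_k(u,x)
\end{equation}
for every positive $x\in\alpha_j+\BZ$. For $k=1$, we have $r=r'=0$ and
$U_{0/1}=\mathcal S$.
\end{prop}

\section{Construction of an extremal theory of level $3$.}

\subsection{A ternary code of length $18$.}\label{subsec:code}

Index the coordinates by $\Omega=\{+,-\}\times\BF_9$. A word
$w\in\BF_3^{\Omega}$ is then a pair $(w_+,w_-)$ of functions on $\BF_9$,
which we call its halves. Let $\xi_+=1$, and let $\xi_-$ be a non-square
in $\BF_9$, so that $\xi_-^4=-1$. Define $C$ to be the set of words
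\begin{equation}\label{eq:C}
w_\ve(t)=a_\ve+\Tr_{\BF_9/\BF_3}\bigl(b_\ve t+d\,\xi_\ve t^2\bigr),
\qquad a_\pm\in\BF_3,\quad b_\pm,\,d\in\BF_9 .
\end{equation}
This code has dimension $8$ and contains the all-one word $\one$.

For a function $v:\BF_9\to\BF_3$, write $M_k(v)=\sum_tv(t)t^k\in\BF_9$.
Since the trace form is nondegenerate, $w\in C^\perp$ if and only if
\begin{equation}\label{eq:dual}
M_0(w_\pm)=M_1(w_\pm)=0,\qquad M_2(w_+)+\xi_-M_2(w_-)=0.
\end{equation}
We call a word \emph{binary} if all its entries are $0$ or $1$.

\begin{lem}\label{lem:code}
{\rm(1)} The code $C$ is self-orthogonal.

{\rm(2)} Every nonzero word of $C^\perp$ has weight at least $5$.

{\rm(3)} The binary words of $C^\perp$ are $(0,0)$, $(1,0)$, $(0,1)$ and
$(1,1)$, where $0$ and $1$ denote constant halves. All four lie in $C$.
\end{lem}

\begin{proof}
(1) Each half of \eqref{eq:C} is a polynomial in $t$ with exponents in
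$\{0,1,2,3,6\}$. For $0\le k\le12$, the sum $\sum_tt^k$ vanishes unless
$k=8$, when it is $-1$. So the inner product of two words with
parameters $d$ and $d'$ is $-(dd'^3+d^3d')(\xi_+^4+\xi_-^4)=0$.

(2) Let $v\ne0$ satisfy $M_0(v)=M_1(v)=0$. Then $v$ has weight at
least $3$.

If $v$ has weight $3$, it is constant on its support, and the support is
an affine line $\{p,p+s,p-s\}$ with $s\ne0$. Hence $M_2(v)=\pm s^2$.
Since $-1$ is a square in $\BF_9$, this is a nonzero square.

If $v$ has weight $4$, it takes the values $1,1,-1,-1$ at distinct
points $t_1,t_2,t_3,t_4$ with $t_1+t_2=t_3+t_4$. Then
$M_2(v)=2(t_3t_4-t_1t_2)$. This is nonzero, because otherwise
$\{t_1,t_2\}=\{t_3,t_4\}$.

By \eqref{eq:dual}, a nonzero word of $C^\perp$ supported on one half
therefore has weight at least $5$. A word with two nonzero halves has
weight at least $6$.

(3) Let $w\in C^\perp$ be binary. The weight of each half is divisible
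by $3$. By (2), $w$ does not have weight $3$.

Suppose that $w$ has weight $6$. If both halves have weight $3$, then
$M_2(w_\pm)$ are nonzero squares, and \eqref{eq:dual} makes $\xi_-$ a
square, which is false. If one half $v$ has weight $6$, then
$M_0(v)=M_1(v)=M_2(v)=0$. The same equations hold for the function
$1-v$, which has weight $3$. This contradicts the proof of (2).

Replacing $w$ with $\one-w$ excludes the weights $12$ and $15$. So $w$
has weight $0$, $9$ or $18$, and in particular $w\cdot w=0$. If
$w\notin C$, then $C+\BF_3w$ is a self-dual ternary code of length $18$.
This is impossible, since the length of such a code is divisible by $4$
(see \cite[Chapter 7]{CS}). Thus $w$ has the form \eqref{eq:C}.

If $d\ne0$, each half is a nondegenerate quadratic function on
$\BF_3^2$, and takes all three values. If $d=0$ and $b_\ve\ne0$, then
$w_\ve$ also takes all three values. Hence both halves are constant.
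\end{proof}

\subsection{The lattice $L$ and the theory $\mathcal T$.}
\label{subsec:theory}

Set
\begin{equation*}
L=\bigl\{x/\sqrt3\mid x\in\BZ^{\Omega},\ x\bmod3\in C\bigr\},\qquad
J=\one/\sqrt3\in L .
\end{equation*}
By Lemma~\ref{lem:code}\,(1), the lattice $L$ is integral. Its dual
$L^*$ is obtained from $C^\perp$ in the same way, so $|L^*/L|=9$. For
$\alpha=x/\sqrt3\in L^*$, the number $(J,\alpha)=\frac13\sum x_i$ is an
integer, because $\one\in C$. Since $\sum x_i^2\equiv\sum x_i \pmod 2$,
we have
\begin{equation}\label{eq:char}
(\alpha,\alpha)\equiv(J,\alpha)\pmod2\qquad\text{for }\alpha\in L .
\end{equation}

The lattice vertex operator superalgebra $V_{\sqrt3\BZ}$ is the unitary
$N=2$ minimal model of central charge $1$ (see \cite{Wa}). Its
supercurrents are multiples of $e^{\pm\sqrt3}$, which have $U(1)$ charge
$\pm1$. The algebra $V_L$ is a simple current extension of
$V_{\sqrt3\BZ}^{\otimes18}$ by $C\cong\BZ_3^8$. Adding the generators of
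the eighteen factors gives a unitary $N=2$ structure on $V_L$ with
central charge $18$. Its $U(1)$ current is $J(-1)1$. A state of momentum
$\alpha$ and oscillator level $\nu\in\BZ_{\ge0}$ has
\begin{equation}\label{eq:hQ}
h=\tfrac12(\alpha,\alpha)+\nu,\qquad Q=(J,\alpha).
\end{equation}
As $(J,J)=6$, spectral flow by $s$ is translation of $\alpha$ by $sJ$.

Consider the lattice
\begin{equation*}
\Gamma=\bigl\{(\alpha,\ol\alpha)\in L^*\times L^*\mid
\alpha-\ol\alpha\in L\bigr\}
\end{equation*}
with norm $(\alpha,\alpha)-(\ol\alpha,\ol\alpha)$. It is integral, and
it contains $L\oplus L$ with index $9$. Hence it is unimodular, of
signature $(18,18)$. By \eqref{eq:char}, the vector $(J,J)$ is
characteristic. Let $\mathcal T$ be the fermionic Narain theory of
$\Gamma$, with $(-1)^F=(-1)^{J_0-\ol J_0}$. Its NS--NS space is
\begin{equation}\label{eq:H}
\bigoplus_{\gamma\in L^*/L}V_{\gamma+L}\otimes\ol{V_{\gamma+L}} .
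\end{equation}
The charges are integral, and $\Gamma$ contains $(J,0)$ and $(0,J)$.
Thus $\mathcal T$ is a theory of level $3$. It is rational, with nine
characters $\chi_\gamma$ and, by Poisson summation,
$S_{\gamma\gamma'}=\frac13e(-(\gamma,\gamma'))$. Our first result is the
following.

\begin{thm}\label{thm:main1}
The theory $\mathcal T$ is an extremal $N=(2,2)$ superconformal field
theory of central charge $18$. Its elliptic genus vanishes identically.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main1}.}

For $x\in\BZ^\Omega$, put
$D(x)=\sum x_i^2-\frac1{18}\bigl(\sum x_i\bigr)^2$.

\begin{lem}\label{lem:D}
If $x\bmod3\in C^\perp$ and $x\notin\BZ\one$, then $D(x)\ge9/2$.
\end{lem}

\begin{proof}
The sum $s=\sum x_i$ is divisible by $3$. Adding a multiple of $\one$ to
$x$, or changing its sign, affects neither the hypothesis nor $D(x)$. So
we may assume that $s\in\{0,3,6,9\}$. Note that $\sum x_i^2\ge s$, with
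equality only if every $x_i$ is $0$ or $1$.

If $s=9$, then $D(x)\ge9-9/2$. If $s=6$, then Lemma~\ref{lem:code}\,(3)
excludes equality, so $D(x)\ge7-2$. Finally, let $s\le3$. If
$x\bmod3\ne0$, then $\sum x_i^2\ge5$ by Lemma~\ref{lem:code}\,(2).
Otherwise $\sum x_i^2\ge9$, since $x\ne0$. In both cases
$D(x)\ge5-1/2$.
\end{proof}

By \eqref{eq:hQ}, a state of momentum $x/\sqrt3\in L^*$ and oscillator
level $\nu$ has reduced weight
\begin{equation*}
n=\frac{D(x)}6+\nu-\frac34 .
\end{equation*}
By Lemma~\ref{lem:D}, it is polar if and only if $x\in\BZ\one$ and
$\nu=0$. Hence $\chi_\gamma$ has no polar term for $\gamma\ne0$, and the
polar part of $\chi_0$ is $q^{-3/4}\theta_0$.

The polar part of $X$ is also $q^{-3/4}\theta_0$. Indeed, a nonconstant
monomial $q^Ny^\ell$ of $q^{3/4}\chi_{\rm vac}$ has either $\ell=0$ and
$N\ge1$, or $\ell\neq0$ and $N\ge\ell^2/2+|\ell|$. In both cases
$N-3/4-\ell^2/12>0$.

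By \eqref{eq:H}, we have $\ol A=\ol{\chi_0}$, and therefore
\begin{equation*}
Z-X\ol A=(\chi_0-X)\ol{\chi_0}+\sum_{\gamma\ne0}\chi_\gamma\ol{\chi_\gamma}
\end{equation*}
has no term that is polar on the left. The same argument applies on the
right. Thus $\mathcal T$ is extremal.

It remains to compute the elliptic genus. It is a linear combination of
the left Ramond characters, whose coefficients are the Witten indices of
the right-moving modules $V_{\gamma+L}$. The Ramond sector is obtained
by shifting momenta by $-J/2$. There a state has weight
\begin{equation*}
\frac16\sum_i\Bigl(x_i-\frac12\Bigr)^2+\nu\ \ge\ \frac34=\frac c{24},
\end{equation*}
with equality exactly when $\nu=0$ and every $x_i$ is $0$ or $1$. By
supersymmetry, only these ground states contribute to the index. By
Lemma~\ref{lem:code}\,(3), there are none for $\gamma\ne0$. For
$\gamma=0$ there are four, with Neveu--Schwarz charges $Q=0,3,3,6$. Their
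contribution is $\pm(1-1-1+1)=0$. So all nine indices vanish, and the
theorem follows. \qed

\section{Non-existence at large level.}

\subsection{Statement of the obstruction.}

\begin{thm}\label{thm:main2}
Let $0\le\beta<1/24$. There is an integer $m_0$, depending only on
$\beta$, with the following property. If $m\ge m_0$ and
$(\chi_i)_{i\in I}$ is a finite family satisfying {\rm(R1)--(R3)}, then
one of the series $\chi_0-X$ and $\chi_i$ $(i\ne0)$ has a term of
reduced weight $n<-\beta$.

In particular, there is no rational extremal $N=(2,2)$ theory of
sufficiently large level.
\end{thm}

The last sentence follows from the case $\beta=0$ and
Lemma~\ref{lem:chiral}. For the rest of the proof, we fix $a$ with
$24\beta<a<1$, and put
\begin{equation*}
\kappa=\frac{1-a}2,\qquad \Delta=\frac{3-a}{24},\qquad
\delta=\frac12\Bigl(\frac a{24}-\beta\Bigr),\qquad
M=\frac m4-\frac a{24}.
\end{equation*}
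The first three numbers are positive and independent of $m$.

\subsection{Coefficients of the vacuum character.}

Let $\phi=\prod_{k\ge1}(1-q^k)$, so that $\eta=q^{1/24}\phi$. By
\eqref{eq:vac}, we have $\eta^a\chi_{\rm vac}=q^{-M}G$, where
\begin{equation*}
G=(1-q)\,\phi^{a-2}\prod_{k\ge1}(1+yq^{k+1/2})(1+y^{-1}q^{k+1/2})
=\sum_{N,\ell}g(N,\ell)\,q^Ny^\ell .
\end{equation*}
This series does not depend on $m$. For a pair $(N,\ell)$, we write
$K=N-\ell^2/2$.

\begin{lem}\label{lem:g}
{\rm(1)} We have $g(N,\ell)=0$ unless $K\in\BZ_{\ge0}$, and in that case
$0\le g(N,\ell)\le\exp(4\pi\sqrt{\Delta K})$.

{\rm(2)} As $N_0\to\infty$, we have
$\log\sum_{N\le N_0}\sum_\ell g(N,\ell)\sim4\pi\sqrt{\Delta N_0}$.
\end{lem}

\begin{proof}
(1) Since $a<1$, the series
$(1-q)\phi^{a-2}=(1-q)^{a-1}\prod_{k\ge2}(1-q^k)^{a-2}$ has nonnegative
coefficients. Hence so does $G$. Dividing $G$ by $1-q$ and inserting the
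factors with $k=0$ can only increase the coefficients. By the Jacobi
triple product identity, the result is
$\phi^{a-3}\sum_\ell q^{\ell^2/2}y^\ell$. So $g(N,\ell)$ is at most the
coefficient of $q^K$ in $\phi^{a-3}$.

Put $b=(3-a)\pi^2/6=4\pi^2\Delta$. Since
$-\log\phi(e^{-t})\le\pi^2/6t$, this coefficient is at most
$\exp(Kt+b/t)$ for every $t>0$. Minimizing over $t$ gives the bound.

(2) At $y=1$ and $q=e^{-t}$, we have
$\log G\sim(2-a)\pi^2/6t+2\cdot\pi^2/12t=b/t$ as $t\to0$. The Tauberian
theorem of Hardy and Ramanujan \cite{HR} states that, for a series with
nonnegative coefficients, this implies that the logarithm of the partial
sum up to $N_0$ is asymptotic to $2\sqrt{bN_0}$.
\end{proof}

By \eqref{eq:X}, the pair $(N,\ell)$ contributes $g(N,\ell)q^{-u}$ to
$\eta^aX_\ell$, where
\begin{equation}\label{eq:u}
u=u(N,\ell)=M-N+\frac{\ell^2}{4m}\ \le\ M-K-\frac{\ell^2}4 .
\end{equation}
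In particular, only $O(m^{3/2})$ pairs with $g(N,\ell)\neq0$ have
$u>-1$. For $u>0$ and $x\ge0$, Lemma~\ref{lem:g}\,(1), the
Cauchy--Schwarz inequality and \eqref{eq:u} give
\begin{equation}\label{eq:CS}
g(N,\ell)\exp\bigl(4\pi\sqrt{ux}\bigr)\le
\exp\Bigl(4\pi\sqrt{(\Delta+x)(M-\ell^2/4)}\Bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main2}.}

Suppose that all terms of $\chi_0-X$ and of $\chi_i$ $(i\ne0)$ have
$n\ge-\beta$. We shall reach a contradiction for large $m$. Set
\begin{equation*}
E(x)=\exp\Bigl(4\pi\sqrt{(\Delta+x)M}\Bigr).
\end{equation*}
We write $P\lesssim P'$ if $P\le P'\exp(o(\sqrt m))$. Here the error
term may depend on $a$ and $\beta$, but \emph{not on the family}
$(\chi_i)$.

Put $F_{i\mu}=\eta^aH_{i\mu}=\sum_xf_{i\mu}(x)q^x$. Recall from
\cite[\S5]{EZ} that
\begin{equation*}
\theta_\mu(-1/\tau,z/\tau)=\sqrt{\frac{-\ii\tau}{2m}}\;e(mz^2/\tau)
\sum_\nu e\Bigl(-\frac{\mu\nu}{2m}\Bigr)\theta_\nu(\tau,z).
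\end{equation*}
Together with (R3) and $\eta(-1/\tau)=\sqrt{-\ii\tau}\,\eta(\tau)$, this
gives $F(-1/\tau)=(-\ii\tau)^{-\kappa}\mathcal SF(\tau)$, where
\begin{equation}\label{eq:S}
\mathcal S_{i\mu,j\nu}=\frac{S_{ij}}{\sqrt{2m}}\,
e\Bigl(\frac{\mu\nu}{2m}\Bigr)
\end{equation}
is unitary. By (R1), the exponents of $F_{i\mu}$ lie in
$\alpha_{i\mu}+\BZ$, where
\begin{equation*}
\alpha_{i\mu}=h_i-M+\frac\mu2-\frac{\mu^2}{4m}.
\end{equation*}
So Proposition~\ref{prop:rad} applies to $F$. Our assumption says that
\begin{equation}\label{eq:gap}
\text{all exponents of $F_{0\mu}-\eta^aX_\mu$ and of $F_{i\mu}$ $(i\ne0)$
are at least $2\delta$.}
\end{equation}
In particular, the negative powers of $q$ in $F$ are precisely the terms
$g(N,\ell)q^{-u}$ of $F_{0\ell}$ with $u>0$.

Next we choose one exponent in each module. We have
$\alpha_{i,2j}\equiv\alpha_{i,0}-j^2/m\pmod1$. As $j$ runs from $0$ to
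$\lceil\sqrt m\rceil$, the number $j^2/m$ passes from $0$ to at least
$1$ in steps of size at most $3/\sqrt m$. Hence, for $m\ge4$ and each
$i\in I$, there are an integer $\mu_i$ and a number
$x_i\in\alpha_{i\mu_i}+\BZ$ such that
\begin{equation}\label{eq:choice}
0\le\mu_i\le3\sqrt m,\qquad \delta\le x_i\le\delta+3/\sqrt m .
\end{equation}
We take $m$ so large that $3/\sqrt m<\delta$. Consider
\begin{equation*}
\Lambda=\sum_{i\in I}\ol{S_{i0}}\,f_{i\mu_i}(x_i).
\end{equation*}
Expand each coefficient by \eqref{eq:rad}, and write
$\Lambda=\Lambda_1+\Lambda_2$, where $\Lambda_1$ collects the terms with
$k=1$ and $\Lambda_2$ those with $k\ge2$.

\begin{lem}\label{lem:est}
For sufficiently large $m$, we have
\begin{equation*}
{\rm(1)}\ \ |\Lambda|\lesssim E(0),\qquad
{\rm(2)}\ \ |\Lambda_2|\lesssim E(\delta/4),\qquad
{\rm(3)}\ \ E(\delta)\lesssim\mathrm{Re}\,\Lambda_1 .
\end{equation*}
\end{lem}

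\begin{proof}
Put $\delta'=\delta+3/\sqrt m$. Replacing $\delta$ with $\delta'$
changes $\log E(\delta)$ and $\log E(\delta/4)$ by $O(1)$.

(1) Since $x_i<2\delta$, it follows from \eqref{eq:gap} that only $i=0$
contributes to $\Lambda$, and that $f_{0\mu_0}(x_0)$ is a coefficient of
$\eta^aX_{\mu_0}$. It is therefore a sum of numbers $g(N,\ell)$ with
$u=-x_0>-1$. There are $O(m^{3/2})$ of them, and each has $K<M+1$. As
$|S_{00}|\le1$, the claim follows from Lemma~\ref{lem:g}\,(1).

(2) Fix a fraction $r/k$ and a pair $(N,\ell)$ with $u>0$. The indices
$(i,\mu_i)$ are distinct, and both $S$ and $U_{r/k}$ are unitary. By the
Cauchy--Schwarz inequality,
\begin{equation*}
\sum_{i\in I}|S_{i0}|\,\bigl|(U_{r/k})_{i\mu_i,\,0\ell}\bigr|\le1 .
\end{equation*}
There are at most $k$ values of $r$ for each $k$. Hence
\begin{equation*}
|\Lambda_2|\le\sum_{u(N,\ell)>0}g(N,\ell)\sum_{k\ge2}k\,B_k(u,\delta').
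\end{equation*}
By \eqref{eq:B} and $\lambda>1$, the inner sum is
$O\bigl(M^\lambda\exp(4\pi\sqrt{u\delta'/4})\bigr)$. Now apply
\eqref{eq:CS} with $x=\delta'/4$ to each of the $O(m^{3/2})$ pairs.

(3) By \eqref{eq:S},
\begin{equation*}
\mathrm{Re}\,\Lambda_1=\frac1{\sqrt{2m}}\sum_{i\in I}|S_{i0}|^2
\sum_{u(N,\ell)>0}g(N,\ell)\cos\Bigl(\frac{\pi\mu_i\ell}m\Bigr)B_1(u,x_i).
\end{equation*}
If $|\ell|\le\sqrt m/9$, the cosine is at least $1/2$ by
\eqref{eq:choice}. Since $\sum_i|S_{i0}|^2=1$, we obtain
\begin{equation}\label{eq:main}
\sqrt{2m}\ \mathrm{Re}\,\Lambda_1\ge\tfrac12P-\tfrac32P',
\end{equation}
where
\begin{equation*}
P=\sum_{u>0}g(N,\ell)B_1(u,\delta),\qquad
P'=\sum_{u>0,\ |\ell|>\sqrt m/9}g(N,\ell)B_1(u,\delta').
\end{equation*}

In $P'$ we have $\ell^2/4>m/324>M/81$. So \eqref{eq:B} and
\eqref{eq:CS} give
\begin{equation*}
P'\lesssim E(\delta)^{\sqrt{80/81}} .
\end{equation*}

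To bound $P$ from below, keep only the pairs with
$N\le N_0:=M\Delta/(\Delta+\delta)$. They satisfy
$u\ge M-N_0=M\delta/(\Delta+\delta)$. By the monotonicity of $B_1$, the
asymptotics of $I_\lambda$, and Lemma~\ref{lem:g}\,(2),
\begin{align*}
\log P&\ge4\pi\sqrt{\Delta N_0}+4\pi\sqrt{\delta(M-N_0)}-o(\sqrt m)\\
&=4\pi\sqrt{(\Delta+\delta)M}-o(\sqrt m).
\end{align*}
Thus $E(\delta)\lesssim P$, and $P'/P\to0$ as $m\to\infty$. Part (3) now
follows from \eqref{eq:main}.
\end{proof}

Since $\Lambda_1=\Lambda-\Lambda_2$, Lemma~\ref{lem:est} gives
$E(\delta)\lesssim E(\delta/4)$. In other words,
\begin{equation*}
4\pi\Bigl(\sqrt{\Delta+\delta}-\sqrt{\Delta+\delta/4}\Bigr)\sqrt M
\le o(\sqrt m).
\end{equation*}
The constant on the left is positive, and the error term depends only on
$a$ and $\beta$. So the inequality fails for all $m\ge m_0(\beta)$. This
proves Theorem~\ref{thm:main2}. \qed

\subsection{Theories that are not assumed to be rational.}

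The following is a version of the standard twist gap argument (see
\cite{CLWY,ACHMP}). It shows that, at every level, an extremal theory
has a chiral algebra with the same growth as that of a rational theory.
We set $z=\ol z=0$, $q=e^{-t}$ and $\ol q=e^{-\ol t}$, and regard the
characters as functions of $t,\ol t>0$.

\begin{prop}\label{prop:cardy}
Every extremal theory of level $m$ satisfies
\begin{equation*}
\liminf_{\ol t\to0}\ \ol A(\ol t)\exp(-\pi^2m/\ol t)>0,
\end{equation*}
and the same holds for $A$.
\end{prop}

\begin{proof}
Write $Z(t,\ol t)=X(t)\ol A(\ol t)+R(t,\ol t)$. The coefficients of $R$
are nonnegative, and its terms have $h\ge m/4$ by extremality. So $R$ is
nonincreasing in $t$. The invariance
$Z(t,\ol t)=Z(4\pi^2/t,4\pi^2/\ol t)$ gives
\begin{equation*}
\lim_{\ol t\to0}Z(t,\ol t)\exp(-\pi^2m/\ol t)=A(4\pi^2/t).
\end{equation*}
Suppose that the lower limit in the statement is zero. Along a suitable
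sequence $\ol t\to0$, the function $A(4\pi^2/t)$ is then the limit of
$R(t,\ol t)\exp(-\pi^2m/\ol t)$, and hence is nonincreasing in $t$. But
$A(4\pi^2/t)\ge X(4\pi^2/t)$, which tends to infinity with $t$. This is
a contradiction.
\end{proof}

\appendix
\section{Appendix.}

\subsection{Proof of Proposition~\ref{prop:rad}.}

We use Rademacher's path of Ford circles; the elementary facts about it
are in \cite[Chapter 5]{A}. The map $\tau\mapsto\tau+1$ acts on $F$ by a
diagonal unitary matrix. Together with $\tau\mapsto-1/\tau$, it
generates the modular group. For each fraction $r/k$, choose a matrix in
$SL_2(\BZ)$ with bottom row $(k,-r)$, and let $r'$ be its upper left
entry. Composing the two transformation laws gives
\begin{equation}\label{eq:ford}
F\Bigl(\frac rk+\frac{\ii w}{k^2}\Bigr)=\Bigl(\frac wk\Bigr)^{\kappa}
U_{r/k}\,F\Bigl(\frac{r'}k+\frac{\ii}{w}\Bigr),\qquad \mathrm{Re}\,w>0,
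\end{equation}
with $U_{r/k}$ unitary. For $k=1$ we may take $r'=0$ and
$U_{0/1}=\mathcal S$.

The function $F_j(\tau)e(-x\tau)$ has period $1$, and $f_j(x)$ is its
integral from $\ii$ to $\ii+1$. Deform the path into the Ford arcs of the
Farey series of order $T$. On the arc at $r/k$, put
$\tau=r/k+\ii w/k^2$. Then $w$ runs clockwise along the circle
$|w-\frac12|=\frac12$ between two points of modulus at most
$\sqrt2\,k/T$. In the closed disc bounded by this circle, we have
$\mathrm{Re}\,w\le1$, and $\mathrm{Re}(1/w)\ge1$ for $w\neq0$.

Substitute \eqref{eq:ford}, and split $F(r'/k+\ii/w)$ into its terms
with negative and with nonnegative exponents. The second part is bounded
in the disc, uniformly in $r/k$. For this part, replace the arc with its
chord. The integral is then $O(k^{-2}\cdot T^{-\kappa}\cdot k/T)$.
Summing over all fractions gives $O(T^{-\kappa})$.

The first part is bounded on the circle, where $\mathrm{Re}(1/w)=1$. So
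completing each arc to the whole circle also costs $O(T^{-\kappa})$ in
total. After the substitution $s=1/w$, the term $f_l(-u)q^{-u}$
contributes $e(-(xr+ur')/k)\,(U_{r/k})_{jl}\,f_l(-u)$ times
\begin{equation*}
\frac{2\pi}{k^{2+\kappa}}\cdot\frac1{2\pi\ii}
\int_{1-\ii\infty}^{1+\ii\infty}s^{-2-\kappa}
\exp\Bigl(2\pi us+\frac{2\pi x}{k^2s}\Bigr)ds=B_k(u,x).
\end{equation*}
Letting $T\to\infty$ gives \eqref{eq:rad}. The series converges
absolutely by \eqref{eq:B}. \qed

\end{document}
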